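\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\hgot}{\mathfrak{h}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\rgot}{\mathfrak{r}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\clif}{\mathbf{c}}
\newcommand{\qfor}{\mathcal{Q}^{-\infty}}
\newcommand{\spinc}{\ensuremath{\mathrm{spin}^{c}}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Index}{\mathrm{Index}}

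\begin{document}

\title{Formal geometric quantization and subgroups\\
A direct proof in the $\spinc$ setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $K$ be a compact connected Lie group acting on an oriented manifold $M$ of
even dimension, and let $\Scal$ be an equivariant $\spinc$ bundle on $M$. Fix an
invariant Hermitian connection $\nabla$ on the line bundle $\det(\Scal)$.
Kostant's formula
\begin{equation}\label{eq:kostant}
\Lcal(X)-\nabla_{X_M}=2i\langle\Phi,X\rangle,\qquad X\in\kgot,
\end{equation}
defines the moment map $\Phi:M\to\kgot^*$.

For a closed subgroup $G\subset K$, let ${\rm p}_G:\kgot^*\to\ggot^*$ be the
restriction map, and put $\Phi_G={\rm p}_G\circ\Phi$. When $\Phi_G$ is proper,
shifting the Dirac symbol by the Kirwan vector field of $\Phi_G$ produces the
formal geometric quantization $\qfor_G(M,\Scal)\in\hat R(G)$. Its definition is
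recalled in Section \ref{sec:formal}.

The shift depends on $G$, and a symbol that is transversally elliptic for $K$
need not be so for a subgroup. This is the difficulty in the following theorem
of Paradan \cite{P3}, of which we give a short proof.

\begin{theo}\label{theo:main}
Let $H\subset K$ be a closed subgroup such that $\Phi_H$ is proper. Then
\begin{itemize}
\item $\qfor_K(M,\Scal)$ is $H$-admissible;
\item its restriction to $H$ is $\qfor_H(M,\Scal)$.
\end{itemize}
\end{theo}

In \cite{P3} the group $H$ is connected; this is not needed here.

The symplectic case goes back to \cite{P1}, and Ma and Zhang asked for a direct
proof of it \cite[\S4.2]{MZ}. The proof in \cite{P3} combines the $\spinc$
$[Q,R]=0$ theorem \cite{PV-acta}, the multiplicativity theorem of Hochs and Song
\cite{HS}, and the de Concini--Procesi compactifications. Paradan and Vergne
\cite{PV-semi} gave a second proof, based on $[Q,R]=0$ and on semi-classical
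asymptotics. Loizides, Paradan and Vergne \cite{LPV} sketched a simpler version,
which avoids $[Q,R]=0$ and allows more general Clifford modules. It rests on the
piecewise quasi-polynomiality of the multiplicities, on index formulas in
equivariant cohomology, and on a uniqueness theorem for asymptotic expansions.

None of these results is used below. We need the formal properties of Atiyah's
index \cite{At}, Braverman's analytic description of that index \cite{Br}, and
the Lichnerowicz and Weyl formulas. The idea is to replace $M$ by
$K\times_TM\simeq M\times K/T$, where $T$ is a maximal torus. This multiplies
all indices by the order of the Weyl group. It also provides an action of $T$
which commutes with $K$ and generates the Kirwan vector field of $K$. Restriction
from $K\times T$ to $H\times T$ is then automatic, and a single cut-off function
connects the result with the Kirwan vector field of $H$.

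The extra action of $T$ is a form of the Thimm action \cite{GS}. The Bott symbol
of $\kgot/\tgot$, pulled back by $\Phi$, is used as in \cite{P-RR,LS,LPV}. The
one estimate we need, Theorem \ref{theo:vanishing}, extends vanishing theorems of
\cite{P2,PV-acta,HS}. We deduce it from Bismut's form of the Lichnerowicz formula
\cite{Bi}, \cite[Chapter 8]{BGV}, applied in a Cheeger metric \cite{Ch}.
Interpolation between two maps to a Lie algebra that satisfy a positivity
condition appears in \cite{HK,MZ,HS}.

\begin{center}
\bf Notations
\end{center}

\begin{itemize}
\item For a compact Lie group $G$, $\hat R(G)$ is the group of formal integer
combinations of irreducible representations, and $[\pi:F]$ is the multiplicity
of $\pi$ in $F$. An element $\sum m_VV$ is \emph{admissible} for a closed subgroup
$G'$ if, for every irreducible representation $\pi$ of $G'$, only finitely many
products $m_V[\pi:V|_{G'}]$ are non-zero. Its restriction to $G'$ is then defined.

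\item Each Lie algebra carries an invariant scalar product $(\cdot,\cdot)$, which
identifies it with its dual. Those of $\hgot$ and $\kgot$ need not be related.
We put $\|\pi\|=\sup_{|X|\leq1}\|\pi(X)\|$.

\item On a $G$-manifold $N$, $X_N(x)=\frac{d}{dt}\big|_{t=0}e^{-tX}x$. An
equivariant map $\phi:N\to\ggot$ defines the vector field
$\phi_N(x)=\phi(x)_N(x)$.

\item Vectors and covectors are identified by an invariant metric. Clifford
multiplication satisfies $\clif(v)^2=-|v|^2$, and
$\clif(v\wedge v')=\frac12[\clif(v),\clif(v')]$. The graded product
$\sigma\boxtimes\sigma'$ of two morphisms is invertible exactly where one of its
factors is.
\end{itemize}

\section{A vanishing theorem in the $\spinc$ setting}

In this section $G$ is any compact Lie group.

\subsection{Localized indices}\label{sec:indices}

For a $G$-manifold $U$, let $\T^*_GU$ be the set of covectors orthogonal to the
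orbits. The \emph{support} of an equivariant symbol $\sigma$ is the subset of
$\T^*_GU$ where $\sigma$ is not invertible. If the support is compact, $\sigma$
is transversally elliptic and has an index $\Index_G(\sigma)\in\hat R(G)$. We use
the following standard properties \cite[Lectures 1--4]{At}; see also
\cite{PV-witten}.

\begin{enumerate}
\item[(I1)] \emph{Excision.} The index depends only on $\sigma$ near its support.
It is additive when the support is split into disjoint invariant closed sets.

\item[(I2)] \emph{Homotopy.} The index is constant along a homotopy whose supports
stay in a fixed compact set.

\item[(I3)] \emph{Restriction.} Let $G=G_0\times G_1$ and $G'=G_0\times G_1'$,
with $G_1'\subset G_1$ closed. If $\sigma$ is $G$-equivariant and transversally
elliptic for $G_0$, then $\Index_G(\sigma)$ is $G'$-admissible and restricts to
$\Index_{G'}(\sigma)$. Indeed, the same operator computes both indices.

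\item[(I4)] \emph{Product.} If $\sigma'$ is an elliptic symbol on a compact
$G$-manifold, then
$\Index_G(\sigma\boxtimes\sigma')=\Index_G(\sigma)\otimes\Index_G(\sigma')$.

\item[(I5)] \emph{Induction.} If $U=G\times_{G'}Y$, then
$\T^*_GU=G\times_{G'}\T^*_{G'}Y$, and $\Index_G(\sigma)$ is induced from the
$G'$-index of the restriction of $\sigma$ to $\T^*_{G'}Y$.
\end{enumerate}

Let $N$ be an oriented even dimensional $G$-manifold with an equivariant $\spinc$
bundle $\Scal_N$. Let $\Ecal=\Ecal^+\oplus\Ecal^-$ be an equivariant Hermitian
bundle, let $s:\Ecal^+\to\Ecal^-$ be an equivariant morphism, and let
$C\subset N$ be the set where $s$ is not invertible. To an equivariant map
$\phi:N\to\ggot$ we attach
$$
\sigma_\phi(x,\nu)=\clif\big(\nu-\phi_N(x)\big)\boxtimes s(x),\qquad
Z_\phi=\{x\in C:\ \phi_N(x)=0\}.
$$
Since $\phi_N$ is tangent to the orbits, the support of $\sigma_\phi$ is $Z_\phi$,
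placed in the zero section. If $U$ is an invariant open set and $U\cap Z_\phi$ is
compact, we put
$$
\Qcal_G(U,\phi)=\Index_G(\sigma_\phi|_U).
$$
By (I2), this does not depend on the metric, and depends on $\phi$ only through
$\phi|_C$. If $G=G_0\times G_1$ and $\phi$ takes its values in $\ggot_0$, then
(I3) applies.

We need the following special case of \cite[Theorems 2.9 and 5.5]{Br}, with signs
as in \cite[Section 2]{HS}.

\begin{theo}[Braverman]\label{theo:braverman}
Suppose that $\Ecal^-=0$, and that $N$ is a compact manifold with a cylinder
$\Sigma\times[0,\infty)$ attached along its boundary $\Sigma$. Suppose that on the
cylinder $\phi_N$ has no zeros, and that $\phi$, the metric, the bundles and their
connections are translation invariant. Let $f\geq1$ be an invariant function that
tends to infinity and has bounded differential. Let $D$ be the Dirac operator of
$\Scal_N\otimes\Ecal$. Then, for every $t>0$, $\Qcal_G(N,\phi)$ is the difference
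of the even and odd parts of the $L^2$-kernel of $D-it\,\clif(f\phi_N)$.
\end{theo}

Braverman's growth condition on $tf$ holds here, because $|\phi_N|$ is bounded
below on the cylinder and all the other data are bounded.

\subsection{The vanishing theorem}

Suppose that $X\in\ggot$ fixes $x\in N$. It acts on $\det(\Scal_N)_x$ by a scalar
$2ia$, and on $\Ecal_x$ with eigenvalues $ib_j$. Put
$$
w_x(X)=a+\min_jb_j.
$$
Fix an orthonormal basis $(e_j)$ of $\ggot$, and let
$c_G=\frac14\sum_{j,l}|[e_j,e_l]|$.

\begin{theo}\label{theo:vanishing}
Let $\pi$ be an irreducible representation of $G$. If $U\cap Z_\phi$ is compact and
$$
w_x(\phi(x))>\|\pi(\phi(x))\|+c_G|\phi(x)|\qquad\mbox{for all }x\in U\cap Z_\phi,
$$
then $\pi$ does not occur in $\Qcal_G(U,\phi)$.
\end{theo}

\begin{proof}
Replacing $\Ecal$ by $\Ecal\otimes\pi^*$, we may assume that $\pi$ is trivial.
Choose invariant Hermitian connections on $\det(\Scal_N)$ and $\Ecal$, and consider
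the Hermitian endomorphism
$$
\mu(X)=\tfrac1{2i}\big(\Lcal(X)-\nabla_{X_N}\big)_{\det(\Scal_N)}
+\tfrac1i\big(\Lcal(X)-\nabla_{X_N}\big)_{\Ecal}
$$
of $\Ecal$. It does not involve the metric of $N$. At a zero $x$ of $X_N$, its
lowest eigenvalue is $w_x(X)$.

\medskip
\emph{First case: $\Ecal^-=0$.} By (I1), we may shrink $U$ so that $\overline U$ is
a compact manifold with boundary, $\phi_N\neq0$ near the boundary, and
\begin{equation}\label{eq:positive}
\mu(\phi)\geq c_G|\phi|+\delta
\end{equation}
on $\overline U$ for some $\delta>0$. Attach a cylinder to $\overline U$ and call
the result $N$. Pull back $\phi$, the two bundles and their connections by a
smooth equivariant map $N\to\overline U$ which collapses the cylinder onto the
boundary, slides points along a thin collar, and is the identity elsewhere. This
preserves (\ref{eq:positive}), the set $Z_\phi$ and the index.

Choose $f$ as in Theorem \ref{theo:braverman}, and an invariant metric
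$|\cdot|_0$ which is a product on the cylinder. Write $\phi=\sum\phi^je_j$ and
$V_j=(e_j)_N$. There is a constant $A$ with $\sum_j|d(f\phi^j)|_0\leq Af$. Fix
$\varepsilon>0$ with $\varepsilon A\leq\delta$, and give $N$ the invariant metric
defined on covectors by
$$
|\eta|^2=\varepsilon^2|\eta|_0^2+\sum_l\eta(V_l)^2.
$$
In this metric $|V_j|\leq1$. By equivariance,
$|V_l\phi^j|=|(\phi,[e_j,e_l])|$. Hence $\varphi=tf\phi$ satisfies
\begin{equation}\label{eq:error}
\sum_j|d\varphi^j|\,|V_j|\ \leq\ tf\,\big(\delta+4c_G|\phi|\big).
\end{equation}

Let $v=\varphi_N=\sum\varphi^jV_j$. Let $\nabla$ be the Clifford connection of
$\Scal_N\otimes\Ecal$, and put $\Rcal=D^2-\nabla^*\nabla$. This is a bounded bundle
endomorphism, independent of $t$. The operator $D-i\clif(v)$ is the Dirac operator
of the connection $\nabla-iv$. So, for a compactly supported section $u$, the
Lichnerowicz formula gives
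\begin{align*}
\|(D-i\clif(v))u\|^2
&=\|(\nabla-iv)u\|^2+\big\langle(\Rcal-i\clif(dv))u,u\big\rangle\\
&=\|(\nabla+iv)u\|^2
+\mathrm{Re}\,\big\langle(\Rcal+4i\nabla_v-i\clif(dv))u,u\big\rangle.
\end{align*}
The Lie derivative of spinors is
$\Lcal(X)=\nabla_{X_N}-\frac14\clif(dX_N)+i\mu(X)$. If $u$ is invariant, it follows
that
$$
4i\nabla_vu=4\mu(\varphi)u+i\sum_j\varphi^j\clif(dV_j)u.
$$
Since $dv=\sum_j(\varphi^jdV_j+d\varphi^j\wedge V_j)$, the terms in $dV_j$ cancel.
With (\ref{eq:positive}) and (\ref{eq:error}) we obtain
\begin{align*}
\|(D-i\clif(v))u\|^2
&\geq\Big\langle\Big(\Rcal+4\mu(\varphi)
-i\sum_j\clif(d\varphi^j\wedge V_j)\Big)u,u\Big\rangle\\
&\geq\big(3t\delta-\|\Rcal\|_\infty\big)\,\|u\|^2.
\end{align*}
Take $t$ so large that the last constant is positive. Let $u$ be an invariant
element of the $L^2$-kernel. Apply the inequality to $\chi_nu$, where the $\chi_n$
are invariant cut-off functions increasing to $1$, with $|d\chi_n|\leq1/n$. We get
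$u=0$, and Theorem \ref{theo:braverman} settles this case.

\medskip
\emph{General case.} We remove $s$ by the usual doubling construction. We may
assume that $\overline U$ is compact and that its boundary misses $Z_\phi$. Let
$h\geq0$ be a smooth invariant function with zero set $C$. As $\delta\to0$, the
compact sets
$$
Z^\delta=\{x\in\overline U:\ \phi_N(x)=0,\ h(x)\leq\delta\}
$$
decrease to $U\cap Z_\phi$. Choose a regular value $\delta>0$ of $h$ so small that
$Z^\delta\subset U$ and that $\mu(\phi)>c_G|\phi|$ on $Z^\delta$.

The cooriented hypersurface
$$
N'=\{(x,r)\in U\times\R:\ h(x)+r^2=\delta\}
$$
inherits an equivariant $\spinc$ bundle. Its determinant is the pull-back of
$\det(\Scal_N)$, and we normalize it to agree with $\Scal_N$ on the sheet
$\{r>0\}\simeq U\cap\{h<\delta\}$. Pull back $\phi$, $\Ecal$ and $s$ to $N'$. The
zero set of $\phi_{N'}$ is the preimage of $Z^\delta$, so it is compact.

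Glue $\Ecal^+$ over $\{r>-\sqrt\delta/2\}$ to $\Ecal^-$ over
$\{r<\sqrt\delta/2\}$ by means of $s$, which is invertible on the overlap. We get a
bundle $\Ecal'$ and a morphism $s':\Ecal'\to\Ecal^-$, equal to $s$ on the first
set and to the identity on the second. By (I1), $\Qcal_G(U,\phi)$ is the index of
$\clif(\nu-\phi_{N'})\boxtimes s'$. As $\phi_{N'}$ has a compact zero set, (I2)
allows us to scale $s'$ down to $0$. Thus $\Qcal_G(U,\phi)$ is the difference of
the indices on $N'$ with coefficients in $\Ecal'$ and in $\Ecal^-$. The fibres of
both bundles are fibres of $\Ecal^\pm$, so the first case applies to each.
\end{proof}

\section{Formal geometric quantization}\label{sec:formal}

Let $G\subset K$ be a closed subgroup with $\Phi_G$ proper. We apply the previous
section to $N=M$, $\Scal_N=\Scal$, $\Ecal^+=\C$, $\Ecal^-=0$ and $\phi=\Phi_G$.
The vector field $\kappa_G=(\Phi_G)_M$ is the Kirwan vector field.

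We say that $R>0$ is \emph{regular for $G$} if $R^2$ is a regular value of
$|\Phi_G|^2$. By Sard's theorem there are arbitrarily large such $R$. It follows
from (\ref{eq:kostant}) that $d|\Phi_G|^2$ is a constant multiple of the
contraction of the curvature $\nabla^2$ with $\kappa_G$. So for regular $R$ the
field $\kappa_G$ has no zero on $\{|\Phi_G|=R\}$, and we can define
$$
M_G^R=\{|\Phi_G|<R\},\qquad \Qcal_G^R=\Qcal_G(M_G^R,\Phi_G).
$$
At a zero $m$ of $\kappa_G$ we have $w_m(\Phi_G(m))=|\Phi_G(m)|^2$. By (I1) and
Theorem \ref{theo:vanishing}, the multiplicity $[\pi:\Qcal_G^R]$ is therefore
independent of $R$ once $R>\|\pi\|+c_G$. The formal geometric quantization is
$$
\qfor_G(M,\Scal)=\lim_{R\to\infty}\Qcal_G^R\ \in\ \hat R(G).
$$
This is the definition used in \cite{P3}. There $\qfor_G$ is written as a series
indexed by the coadjoint orbits $G\beta$ in $\Phi_G(\{\kappa_G=0\})$, and
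$\Qcal_G^R$ is the partial sum over $|\beta|<R$.

\section{Functoriality with respect to a subgroup}

From now on $\Phi_H$ is proper, and hence so is $\Phi=\Phi_K$. The letter $G$
stands for either $H$ or $K$.

\subsection{A commuting torus action}

Let $T\subset K$ be a maximal torus, with Weyl group $W$ and weight lattice
$\Lambda$. Write $\kgot=\tgot\oplus\rgot$ (orthogonal sum) and
$\Phi=\Phi_\tgot+\Phi_\rgot$. Give $\rgot$ the complex structure whose weights are
the positive roots. Then $\bigwedge\rgot$ and $\bigwedge\overline\rgot$ are graded
$T$-equivariant spinor modules for $\rgot$.

Let $V_\lambda$ be the irreducible representation of $K$ with highest weight
$\lambda$. Put $w\bullet\lambda=w(\lambda+\rho)-\rho$, where $\rho$ is half the sum
of the positive roots, and
$$
I_\gamma=\Ind_T^K\Big(\C_\gamma\otimes\bigwedge\rgot\Big),\qquad\gamma\in\Lambda.
$$
By Weyl's character formula,
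\begin{equation}\label{eq:weyl}
I_{w\bullet\lambda}=\epsilon(w)V_\lambda\qquad(\lambda\mbox{ dominant},\ w\in W),
\end{equation}
and $I_\gamma=0$ if $\gamma$ is not of this form. By Weyl's integration formula,
$\Ind_T^K(\bigwedge\rgot\otimes\bigwedge\overline\rgot)$ is $|W|$ times the trivial
representation.

Consider the manifold $N=K\times_TM$, where $[kt,m]=[k,tm]$. The group $K\times T$
acts on it by
$$
(k',t)\cdot[k,m]=[k'k,tm].
$$
We have $\T N=K\times_T(\rgot\oplus\T M)$, where $X\in\rgot$ corresponds to the
curve $\tau\mapsto[ke^{\tau X},m]$. We take
$$
\Scal_N=K\times_T\Big(\bigwedge\rgot\otimes\Scal\Big),\qquad
\Ecal=K\times_T\Big(M\times\bigwedge\overline\rgot\Big),\qquad
s[k,m]=\clif(\Phi_\rgot(m)).
$$
These data are $K\times T$-equivariant. The factor $T$ acts in the given way on
$\T M$, $\Scal$ and $M\times\bigwedge\overline\rgot$, and trivially on the summand
$\rgot$ and on $\bigwedge\rgot$. The set where $s$ is not invertible is
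$$
C=\{[k,m]:\ \Phi(m)\in\tgot\}.
$$

The map $q[k,m]=km$ is proper and $K$-equivariant. Define two
$G\times T$-equivariant maps
$$
\psi_G[k,m]={\rm p}_G\big(k\,\Phi_\tgot(m)\big)\in\ggot,\qquad
\theta[k,m]=\Phi_\tgot(m)\in\tgot.
$$
We regard both as maps to $\ggot\times\tgot$. They have two properties:
\begin{enumerate}
\item[(1)] On $C$ we have $\psi_G=\Phi_G\circ q$. In particular $|\psi_H|$ and
$|\theta|=|\psi_K|$ are proper on $C$.
\item[(2)] $\psi_K$ and $\theta$ generate the same vector field on $N$. Indeed
$e^{k\xi}[k,m]=[k,e^\xi m]$ for $\xi\in\tgot$.
\end{enumerate}

By (1), $q$ maps $Z_{\psi_G}$ into $\{\kappa_G=0\}$. Let $R$ be regular for $G$,
and put $N_G^R=\{|\psi_G|<R\}$. Then $Z_{\psi_G}$ misses $\{|\psi_G|=R\}$, and
$N_G^R\cap Z_{\psi_G}$ is compact. We can therefore define
$$
B_G^R=\Qcal_{G\times T}(N_G^R,\psi_G)\ \in\ \hat R(G\times T).
$$
We compute the restriction of $B_G^R$ to $G$, then compute $B_K^R$ itself, and
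finally compare $B_K^R$ with $B_H^R$.

\subsection{First computation}

\begin{prop}\label{prop:first}
$B_G^R$ is $G$-admissible, and $B_G^R|_G=|W|\,\Qcal_G^R$.
\end{prop}

\begin{proof}
By (I3), $B_G^R$ is $G$-admissible and restricts to $\Qcal_G(N_G^R,\psi_G)$. By
(1), (I1) and (I2), this equals $\Qcal_G(q^{-1}(M_G^R),\Phi_G\circ q)$.

Identify $N$ with $M\times K/T$ by $[k,m]\mapsto(km,kT)$. The bundles
$K\times_T\T M$ and $K\times_T\Scal$ become the pull-backs of $\T M$ and $\Scal$.
The summand $\rgot$ of $\T N$ becomes a $K$-invariant complement of $\T M$. Move
this complement linearly to the product complement $\T(K/T)$, carrying along the
metric and the Clifford action. The support does not change.

Let $(\kappa_G,\kappa')$ be the vector field of $\Phi_G\circ q$ on $M\times K/T$.
Our symbol is now the value at $\tau=1$ of the family
$$
\clif(\nu_1-\kappa_G)\boxtimes\clif(\nu_2-\tau\kappa')\boxtimes\tau s,
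\qquad 0\leq\tau\leq1,
$$
on $M_G^R\times K/T$. At a point of the support, $\nu=(\kappa_G,\tau\kappa')$ is
orthogonal to $(\kappa_G,\kappa')$. Hence $|\kappa_G|^2+\tau|\kappa'|^2=0$, so
$\kappa_G=0$ and $\nu=0$. Thus the supports stay in a compact set.

At $\tau=0$ we have the product of the symbol defining $\Qcal_G^R$ with an elliptic
$K$-equivariant symbol on $K/T$, acting on
$K\times_T(\bigwedge\rgot\otimes\bigwedge\overline\rgot)$. By (I5), with $Y$ a
point, the latter has index $|W|$. We conclude by (I2) and (I4).
\end{proof}

\subsection{Second computation}

\begin{prop}\label{prop:second}
Let $R$ be regular for $K$. There are integers $n_\gamma^R$, $\gamma\in\Lambda$,
such that
\begin{align}
\Qcal_{H\times T}(N_K^R,\theta)
&=\sum_{\gamma\in\Lambda}n_\gamma^R\ I_\gamma|_H\otimes\C_\gamma,\label{eq:HT}\\
|W|\,[V_\lambda:\Qcal_K^R]
&=\sum_{w\in W}\epsilon(w)\,n^R_{w\bullet\lambda}
\qquad(\lambda\mbox{ dominant}).\label{eq:mult}
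\end{align}
\end{prop}

\begin{proof}
By (2), $B_K^R=\Qcal_{K\times T}(N_K^R,\theta)$. Let $T\times T$ act on
$Y=\{|\Phi_\tgot|<R\}\subset M$ through the product map $T\times T\to T$. Then
$$
N_K^R=(K\times T)\times_{T\times T}Y.
$$
Neither $\theta_N$ nor the elements of $\T^*_{T\times T}Y$ have a component along
$\rgot$. So $\sigma_\theta$ restricts on $\T^*_{T\times T}Y$ to
$\bigwedge\rgot\otimes\sigma'$, where
$$
\sigma'=\clif\big(\nu-(\Phi_\tgot)_M\big)\boxtimes\clif(\Phi_\rgot).
$$
Here $T\times T$ acts on $\bigwedge\rgot$ through its first factor, and on
$\sigma'$ through the product map. Write
$\Index_T(\sigma')=\sum n_\gamma^R\,\C_\gamma$. Then (I5) gives
$$
B_K^R=\sum_{\gamma\in\Lambda}n_\gamma^R\ I_\gamma\otimes\C_\gamma.
$$
Since $\theta$ takes its values in $\tgot$, we may restrict to $H\times T$ by (I3).
This gives (\ref{eq:HT}). Restricting to $K$ instead, we get (\ref{eq:mult}) from
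(\ref{eq:weyl}) and Proposition \ref{prop:first}.
\end{proof}

\subsection{Comparison}

\begin{lem}\label{lem:weights}
There is a constant $c\geq0$ such that, whenever $(X,X')\in\hgot\times\tgot$ fixes
a point $x\in C$,
$$
w_x(X,X')\geq(\psi_H(x),X)+(\theta(x),X')-c\,(|X|+|X'|).
$$
\end{lem}

\begin{proof}
Write $x=[k,m]$. Then $k^{-1}X\in\tgot$, and $k^{-1}X+X'$ fixes $m$. By
(\ref{eq:kostant}), the factor $\det(\Scal)_m$ of $\det(\Scal_N)_x$ contributes
$$
\langle\Phi(m),k^{-1}X+X'\rangle=(\psi_H(x),X)+(\theta(x),X')
$$
to $w_x(X,X')$. The other contributions are weights of the two fixed
representations $\det\rgot$ and $\bigwedge\overline\rgot$, evaluated at $k^{-1}X$
and at $k^{-1}X+X'$ respectively.
\end{proof}

Fix an irreducible representation $\pi$ of $H$, and put
$c_\pi=\|\pi\|+c+c_{H\times T}$. Choose $r>c_\pi$, regular for $H$, and large enough
that $[\pi:\Qcal_H^r]=[\pi:\qfor_H(M,\Scal)]$. Put
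$$
b_\gamma=[\pi\otimes\C_\gamma:B_H^r],\qquad\gamma\in\Lambda.
$$
By Proposition \ref{prop:first}, only finitely many $b_\gamma$ are non-zero, and
\begin{equation}\label{eq:sum}
\sum_{\gamma\in\Lambda}b_\gamma=|W|\,[\pi:\qfor_H(M,\Scal)].
\end{equation}

\begin{prop}\label{prop:comparison}
Let $\gamma\in\Lambda$. If $R$ is regular for $K$ and large enough, then
$$
b_\gamma=n_\gamma^R\,[\pi:I_\gamma|_H].
$$
\end{prop}

\begin{proof}
By (1), the set
$$
C\cap\Big(\{|\psi_H|\leq r\}\cup\{|\theta|\leq c_\pi+|\gamma|\}\Big)
$$
is compact. Let $\chi:N\to[0,1]$ be a smooth $H\times T$-invariant function with
compact support, equal to $1$ near this set. Take $R$ so large that $N_K^R$
contains the support of $\chi$, and put
$$
\phi=\big(\chi\psi_H,\,(1-\chi)\theta\big):N\to\hgot\times\tgot.
$$
The segment from $\theta$ to $\phi$ is constant outside the support of $\chi$. So
(I2) gives $\Qcal_{H\times T}(N_K^R,\theta)=\Qcal_{H\times T}(N_K^R,\phi)$.

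Near $C\cap\{|\psi_H|\leq r\}$ we have $\phi=\psi_H$. In particular $Z_\phi$ misses
$\{|\psi_H|=r\}$, and (I1) gives
\begin{equation}\label{eq:split}
\Qcal_{H\times T}(N_K^R,\theta)=B_H^r+\Qcal_{H\times T}(U,\phi),\qquad
U=N_K^R\cap\{|\psi_H|>r\}.
\end{equation}
At a point $x\in U\cap Z_\phi$, Lemma \ref{lem:weights} yields
\begin{multline*}
w_x(\phi)-\|(\pi\otimes\C_\gamma)(\phi)\|-c_{H\times T}|\phi|\\
\geq\ \chi\,|\psi_H|\,\big(|\psi_H|-c_\pi\big)
+(1-\chi)\,|\theta|\,\big(|\theta|-c_\pi-|\gamma|\big).
\end{multline*}
The first term on the right is positive unless $\chi(x)=0$, because
$|\psi_H|>r>c_\pi$. The second is positive unless $\chi(x)=1$, by the choice of
$\chi$. So their sum is positive. By Theorem \ref{theo:vanishing},
$\pi\otimes\C_\gamma$ does not occur in $\Qcal_{H\times T}(U,\phi)$. The
proposition now follows from (\ref{eq:split}) and (\ref{eq:HT}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:main}.}
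Write $\qfor_K(M,\Scal)=\sum m_\lambda V_\lambda$. Given $\lambda$, take $R$ regular
for $K$ and so large that $[V_\lambda:\Qcal_K^R]=m_\lambda$ and that Proposition
\ref{prop:comparison} holds for all the weights $w\bullet\lambda$. By
(\ref{eq:weyl}) and (\ref{eq:mult}),
$$
\sum_{w\in W}b_{w\bullet\lambda}
=\sum_{w\in W}\epsilon(w)\,n^R_{w\bullet\lambda}\,[\pi:V_\lambda|_H]
=|W|\,m_\lambda\,[\pi:V_\lambda|_H].
$$
The weights $w\bullet\lambda$, for $w\in W$ and $\lambda$ dominant, are pairwise
distinct, and only finitely many $b_\gamma$ are non-zero. So the right-hand side
vanishes for all but finitely many $\lambda$. This proves admissibility.

If $\gamma$ is not of the form $w\bullet\lambda$, then $I_\gamma=0$, and so
$b_\gamma=0$ by Proposition \ref{prop:comparison}. Summing over $\lambda$ and using
(\ref{eq:sum}), we obtain
$$
\sum_\lambda m_\lambda\,[\pi:V_\lambda|_H]=[\pi:\qfor_H(M,\Scal)].
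$$
As $\pi$ is arbitrary, the theorem is proved.\hfill$\Box$

\begin{rem}{\rm
The multiplicativity theorem of \cite{HS}, which is an input in \cite{P3}, becomes
a corollary. Let $P$ be a compact even dimensional $\spinc$ $K$-manifold. The sets
$M_K^R\times P$ exhaust $M\times P$, so by Theorem \ref{theo:vanishing} they can be
used to compute $\qfor_{K\times K}(M\times P)$. On them, scale the Kirwan vector
field of $P$ down to $0$. By (I2) and (I4), $\qfor_{K\times K}(M\times P)$ is the
exterior product of $\qfor_K(M,\Scal)$ and the index of $P$. It remains to apply
Theorem \ref{theo:main} to the diagonal subgroup of $K\times K$.}
\end{rem}

\end{document}
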